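\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\def\MR{\mathcal{R}}
\def\FF{\mathbb{F}}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Storing Secrets with Exact Regenerating Codes:\\ Optimal Tradeoffs when Repairs Are Wiretapped}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A secure regenerating code hides a file from an eavesdropper who sees everything downloaded to repair $\ell$ devices. The optimal tradeoff between storage and repair bandwidth for such codes has been known only in special cases. We determine it for exact repair with $d=k$, for all $n$, $k$ and $\ell$, and for arbitrary (possibly nonlinear) codes. The proof views the wiretapped devices as one group, and bounds what each new member of the group must reveal. For $d>k$, when $k$ devices recover both the secret and the keys, we \emph{(i)} decide exactly when the tradeoff has a single corner point, \emph{(ii)} find its first segment otherwise, and \emph{(iii)} reduce the rest of it to the problem without secrecy. Finally, we show that lazy repairs give a storage cost that no secure code with $d=k$ and single repairs can reach.
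\end{abstract}

\section{Introduction}

Regenerating codes~\cite{Dimakis} spread a file over $n$ devices storing $\alpha$ bits each. Any $k$ devices recover the file, and a lost device is rebuilt by downloading $\beta$ bits from each of any $d$ others. Repairs are a threat to confidentiality, because a device being rebuilt can receive much more than it keeps. Pawar \emph{et al.}~\cite{Pawar} therefore asked how large a secret can be stored when the downloads of $\ell$ devices are observed.

For exact repair, the minimum bandwidth point was reached by Shah \emph{et al.}~\cite{Shah}. It is the only corner of the tradeoff in several small systems~\cite{Tandon} and when $\ell$ is large~\cite{Shao,Ye}. Shao \emph{et al.}~\cite{Shao} found that there can be more corners, and solved the case $(n,k,d,\ell)=(7,6,6,1)$. Good codes are known for $d=k$~\cite{Shao,Elmahdy}, but no matching converse was known in general, even for the minimum storage.

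We obtain this converse by treating the wiretapped devices as a group. What the eavesdropper sees resembles the transcript of a coordinated repair~\cite{KLS} of $\ell$ devices. Once the transcript of a group is known, the devices outside the group form a smaller regenerating code. We let the group grow one device at a time and apply a bound without secrecy at every stage. Our results are the following.
\begin{itemize}
\item For $d=k$, we determine the whole tradeoff for all $n$ and $\ell$. It has about $\sqrt{d/\ell}$ corner points (Section~\ref{sec:main}).
\item For all $d\ge k$, we give a necessary and sufficient condition for the tradeoff to have a single corner, and we determine its first segment when it has more. We also show that the conjectured tradeoff without secrecy~\cite{Cascade} implies the whole secure tradeoff (Section~\ref{sec:general}).
\item We prove that, for $d=k\ge\ell+2$, delaying repairs lowers the storage cost below the minimum for single repairs (Section~\ref{sec:lazy}).
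\end{itemize}

The first result relies on Tian's recent converse for $d=k$ without secrecy~\cite{Tian}, which we adapt in Lemma~\ref{lem:tian}. For $d>k$ our results have two limits. The segments after the first one are conditional on the conjecture of~\cite{Cascade}, and the converse assumes that $k$ devices recover the keys together with the secret. Neither limit applies when $d=k$.

\section{Background}
\label{sec:background}

Throughout, $1\le\ell<k\le d<n$, and we write $q=d-k$ and $h=k-\ell$. Table~\ref{tab:example} shows the costs for one system.

\begin{table}[h]
\caption{Costs for a secret of $32$ MB with $k=d=32$ and $\ell=1$}
\label{tab:example}
\centering
\begin{tabular}{|l|c|c|}
\hline
 & Storage & Download per repaired device\\\hline
Cut-set bound on storage~\cite{Pawar} & $\ge 1.03$ MB & \\\hline
First corner of Theorem~\ref{thm:main} (minimum bandwidth) & 2.06 MB & 2.06 MB\\\hline
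Second corner & 1.60 MB & 3.20 MB\\\hline
Fifth and last corner (minimum storage) & 1.42 MB & 7.11 MB\\\hline
Lazy repair of $t=8$ devices (Section~\ref{sec:lazy}) & 1.18 MB & 5.75 MB\\\hline
\end{tabular}
\end{table}

\subsection{Exact regenerating codes}
The best known exact codes without secrecy are the cascade codes of Elyasi and Mohajer~\cite{Cascade}. With $\kappa$ devices to recover and $\kappa+q$ helpers, the code of \emph{mode} $\mu$ has storage, bandwidth and file size
\begin{gather}
\alpha^\kappa_\mu=\sum_{m=0}^{\mu}q^{\mu-m}\binom{\kappa}{m},\qquad
\beta^\kappa_\mu=\alpha^{\kappa-1}_{\mu-1},\notag\\
F^\kappa_\mu=\kappa\alpha^\kappa_\mu-\binom{\kappa}{\mu+1}=(\kappa+q)\alpha^\kappa_\mu-\alpha^\kappa_{\mu+1}.
\label{eq:cascade}
\end{gather}
Here $0^0=1$ and $\alpha^\kappa_{-1}=0$. We use these formulas for all $\mu\ge0$, so mode $0$ is the triple $(1,0,0)$. Pascal's rule gives
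\begin{equation}
\alpha^{\kappa-1}_\mu=\alpha^\kappa_\mu-\beta^\kappa_\mu,\qquad
F^{\kappa-1}_\mu=F^\kappa_\mu-(\kappa+q)\beta^\kappa_\mu .
\label{eq:pascal}
\end{equation}
The \emph{cascade conjecture}~\cite{Cascade} states that, with costs divided by the file size, the optimal tradeoff is the polygonal line through modes $1,\dots,\kappa$. Tian~\cite{Tian} proved it for $q=0$.

\subsection{Coordinated repairs}
Kermarrec \emph{et al.}~\cite{KLS} repair $t$ devices as a group. Each member first \emph{collects} data from live devices and then \emph{coordinates} with the other members. Their bound adds up what each device learns beyond what the previously counted devices already know, so that messages inside the counted set contribute nothing. Our accounting for the eavesdropper is similar, with conditional entropies in place of edge capacities.

\section{Secure regenerating codes}
\label{sec:main}

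\subsection{Repair model}
A uniform secret $X$ of $M$ bits is encoded, using finitely many random keys, into contents $W_1,\dots,W_n$ of at most $\alpha$ bits each. To repair device $j$, each helper $i$ in a set of $d$ other devices sends at most $\beta$ bits computed from $W_i$. The function used may depend on $j$ and on the helper set. A code is \emph{correct} if it has three properties.
\begin{itemize}
\item \textbf{Recovery.} Any $k$ devices determine $X$ and all of $W_1,\dots,W_n$.
\item \textbf{Repair.} The messages of any $d$ helpers determine $W_j$.
\item \textbf{Secrecy.} For any set $E$ of $\ell$ devices, $X$ is independent of the collection of all messages sent to members of $E$, over all helper sets.
\end{itemize}
When $d=k$, the repair property already lets $k$ devices determine all the contents. Recovery then asks only for $X$, as in~\cite{Shao,Ye}.

Let $\MR$ be the closure of the set of pairs $(\alpha/M,\beta/M)$ of correct codes. Independent codes can be run side by side, so $\MR$ is convex. The optimal tradeoff is the lower boundary of $\MR$.

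\subsection{Wiretapped groups and residual systems}
A \emph{$\kappa$-system} consists of finite random variables $W=(W_1,\dots,W_N)$, with $N=\kappa+q+1$, and messages $S_{ij}$ for $i\ne j$, such that
\begin{itemize}
\item $S_{ij}$ is a function of $W_i$;
\item the download $U_j=(S_{ij})_{i\ne j}$ determines $W_j$;
\item any $\kappa$ of the $W_i$ determine $W$.
\end{itemize}
The distribution is otherwise arbitrary. We use the following notation.
\begin{center}
\begin{tabular}{|l|l|}
\hline
$e=\kappa+q$ & Number of helpers\\\hline
$a=\frac1N\sum_iH(W_i)$ & Information stored per device\\\hline
$b=\frac1{Ne}\sum_jH(U_j)$ & Information downloaded per helper\\\hline
$F=H(W)$ & Information in the system\\\hline
\end{tabular}
\end{center}
Note that $b$ is defined through the joint entropy of a download. Dependent messages cost bandwidth without leaking more, so a lower bound on $\beta$ alone would not bound the leak.

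Conditioning on an event preserves the three defining properties. Hence a linear entropy inequality that holds for all $\kappa$-systems still holds when all entropies are conditioned on a further finite random variable.

Any $d+1$ devices of a correct code, each repaired by the $d$ others, form a $k$-system with $a\le\alpha$ and $b\le\beta$. For a set $E$ of $\ell$ of them, the transcript $U_E=(U_j)_{j\in E}$ consists of a collecting part ($S_{ij}$ with $i\notin E$) and a coordinating part ($S_{ij}$ with $i\in E$). Secrecy and recovery give
\begin{equation}
M=H(X\mid U_E)\le H(W\mid U_E).
\label{eq:secret}
\end{equation}
The next lemma describes the effect of adding one device to the group.

\begin{lemma}
\label{lem:residual}
In a $\kappa$-system with $\kappa\ge2$, choose $j$ uniformly and reveal $U_j$. For each outcome, the other devices form a $(\kappa-1)$-system, called the residual system. Its expected parameters satisfy
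\[
F'=F-eb,\qquad a'\le a-b .
\]
\end{lemma}
\begin{IEEEproof}
Given $U_j$, the content $W_j$ and all messages sent by $j$ are constant. Every other device is therefore repaired by the remaining $e-1$ helpers, and any $\kappa-1$ of the other devices determine $W$. We have $H(W\mid U_j)=F-H(U_j)$ and
\[
\sum_{i\ne j}H(W_i\mid U_j)\le\sum_{i\ne j}\big(H(W_i)-H(S_{ij})\big)\le\sum_{i\ne j}H(W_i)-H(U_j).
\]
Averaging over $j$ gives both claims.
\end{IEEEproof}

By~\eqref{eq:pascal}, the cascade triples obey these two relations with equality and keep their mode. This is why no loss occurs when the lemma is applied $\ell$ times.

\subsection{Achievable codes}
Define
\begin{equation}
s_\mu=\frac{F^h_\mu}{\alpha^k_\mu}\quad(\mu\ge1),\qquad
P_\mu=\left(\frac{\alpha^k_\mu}{F^h_\mu},\frac{\beta^k_\mu}{F^h_\mu}\right)\quad(1\le\mu\le h),
\end{equation}
and let $\mu^*$ be the least $\mu\ge1$ with $s_{\mu+1}\le s_\mu$. Since $F^h_{h+1}=qF^h_h$ and $\alpha^k_{h+1}\ge q\alpha^k_h$, we have $\mu^*\le h$. Put
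\[
\MR^*=\conv\{P_1,\dots,P_{\mu^*}\}+\mathbb{R}_{\ge0}^2 .
\]
Our main result is the following.

\begin{theorem}
\label{thm:main}
If $d=k$, then $\MR=\MR^*$ for all $n>d$ and $1\le\ell<d$. In this case
\[
P_\mu=\frac{1}{\mu\binom{d+1-\ell}{\mu+1}}\left(\binom d\mu,\binom{d-1}{\mu-1}\right),
\]
and $\mu^*$ is the least positive integer $\mu$ with $\ell(\mu+1)^2+\mu\ge d$.
\end{theorem}

We first build the codes, for all $d\ge k$. They are cascade codes in a multilinear form modelled on that of Duursma \emph{et al.}~\cite{Moulin}, with the secret placed in a subspace that avoids every transcript.

\begin{lemma}
\label{lem:codes}
For $1\le\mu\le k$ and any finite field $\FF$ with more than $\binom n\ell$ elements, there is a correct code with $(\alpha,\beta,M)=(\alpha^k_\mu,\beta^k_\mu,F^h_\mu)$, measured in symbols of $\FF$. In particular $\MR^*\subseteq\MR$.
\end{lemma}
\begin{IEEEproof}
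\emph{Operators.} Write $G=\FF^d=K\oplus V$, where $K$ is spanned by the first $k$ coordinates and $V$ by the last $q$. Take distinct Vandermonde vectors $g_1,\dots,g_n\in G$. Any $d$ of them form a basis, and any $k$ of them span a complement of $V$. Let $R=T(V)\otimes\Lambda(K)$ be the product of the tensor and exterior algebras, graded by total degree. Then $\dim R_m=\alpha^k_m$.

We define operators $L_g$ of degree $+1$ and $\partial_f$ of degree $-1$ on $R$, linear in $g\in G$ and $f\in G^*$, such that
\begin{equation}
\partial_fL_g+L_g\partial_f=f(g)\,\mathrm{id},\qquad L_g^2=0.
\label{eq:ops}
\end{equation}
On $\Lambda(K)$ take exterior multiplication and contraction. On $T(V)$ set $\partial_f1=0$, $L_v1=v$, and
\[
\partial_f(v'\otimes y)=f(v')y,\qquad L_v(v'\otimes y)=v\otimes v'\otimes y-v'\otimes L_vy .
\]
The first relation of~\eqref{eq:ops} is immediate on $T(V)$, and it implies $\partial_fL_v^2=L_v^2\partial_f$. By induction on the degree of $y$, the tensor $L_v^2y$ is killed by every $\partial_f$. It has positive degree, so it is zero. On $y\otimes\omega\in R$, add the operator acting on $y$ to $(-1)^{\deg y}$ times the operator acting on $\omega$. The cross terms cancel, so~\eqref{eq:ops} holds on $R$. By linearity in $g$, the operators $L_g$ anticommute.

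\emph{Dimensions.} For a set $E$ of $r\le k$ devices, let $I^E=\sum_{j\in E}L_{g_j}R$. We claim that
\begin{equation}
\dim(R/I^E)_m=\alpha^{k-r}_m .
\label{eq:dim}
\end{equation}
This holds for $r=0$. To add a device $j$ to $E$, choose $f$ with $f(g_j)=1$ and $f(g_i)=0$ for $i\in E$. Both $L_{g_j}$ and $\partial_f$ preserve $I^E$. By~\eqref{eq:ops}, the kernel and image of $L_{g_j}$ on $R/I^E$ coincide. The dimensions $c_m$ of its cokernel thus satisfy $c_m+c_{m-1}=\alpha^{k-r}_m$, and~\eqref{eq:pascal} gives $c_m=\alpha^{k-r-1}_m$. This proves~\eqref{eq:dim}. In particular, $\dim L_{g_j}R_{\mu-1}=\beta^k_\mu$.

\emph{Encoding.} Define $\nabla:R_{m+1}\to G\otimes R_m$ by $(f\otimes\mathrm{id})\nabla=\partial_f$ for all $f\in G^*$. Then~\eqref{eq:ops} gives
\begin{equation}
\nabla L_gy=g\otimes y-(\mathrm{id}\otimes L_g)\nabla y .
\label{eq:leibniz}
\end{equation}
Let $\Phi=(G\otimes R_\mu)/\nabla R_{\mu+1}$, and let $\phi$ be a uniformly random linear form on $\Phi$. Device $i$ stores the values of $\phi$ on $g_i\otimes R_\mu$. To repair $j$, it sends the values on $g_i\otimes L_{g_j}R_{\mu-1}$. These take at most $\alpha^k_\mu$ and $\beta^k_\mu$ symbols.

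\emph{Repair.} Any $d$ helpers give $\phi$ on $G\otimes L_{g_j}R_{\mu-1}$. By~\eqref{eq:leibniz}, every element of $g_j\otimes R_\mu$ is equal in $\Phi$ to an element of that space.

\emph{Recovery.} Let $K'$ be spanned by $k$ of the $g_i$, and let $v_1,\dots,v_q$ be a basis of $V$. Let $f_1,\dots,f_q$ vanish on $K'$ and be dual to this basis on $V$. The $k$ devices determine $\phi$ if the map $y\mapsto(\partial_{f_1}y,\dots,\partial_{f_q}y)$ from $R_{\mu+1}$ to $R_\mu^q$ is onto. Take $y_1,\dots,y_q\in R_\mu$ of exterior degree at most $m$. The image of $\sum_rv_r\otimes y_r$ differs from $(y_1,\dots,y_q)$ by terms of exterior degree at most $m-1$. Surjectivity follows by induction on $m$.

\emph{Secrecy.} Let $|E|=\ell$. All messages sent to $E$ are values of $\phi$ on the image $\Phi_E$ of $G\otimes I^E_\mu$ in $\Phi$. The space $\Phi/\Phi_E$ is the cokernel of the map $R_{\mu+1}\to G\otimes(R/I^E)_\mu$ induced by $\nabla$. By~\eqref{eq:leibniz}, this map sends $I^E_{\mu+1}$ into $\mathrm{span}(g_j:j\in E)\otimes(R/I^E)_\mu$. By~\eqref{eq:dim}, its rank is then at most $\ell\alpha^h_\mu+\alpha^h_{\mu+1}$. Hence
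\[
\dim\Phi/\Phi_E\ge(d-\ell)\alpha^h_\mu-\alpha^h_{\mu+1}=F^h_\mu .
\]
A vector space over $\FF$ is not a union of $\binom n\ell$ proper subspaces. We can therefore choose, one vector at a time, a subspace of dimension $F^h_\mu$ that meets every $\Phi_E$ trivially. The restriction of $\phi$ to it is the secret. It is uniform and independent of the restriction of $\phi$ to each $\Phi_E$.
\end{IEEEproof}

\subsection{Optimal tradeoffs}
For $0\le\mu<\kappa$, we say that the \emph{segment bound} $\mathrm{S}(\kappa,\mu)$ holds if there are $A\ge0$ and $B>0$ such that
\begin{equation}
b+Aa\ge BF
\label{eq:segment}
\end{equation}
for every $\kappa$-system, with equality when $(a,b,F)=(\alpha^\kappa_\nu,\beta^\kappa_\nu,F^\kappa_\nu)$ for $\nu\in\{\mu,\mu+1\}$. These statements do not involve secrecy. The next two lemmas turn them into bounds on $M$, for any $q$.

\begin{lemma}
\label{lem:group}
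For each $\kappa$ with $h<\kappa\le k$, suppose that~\eqref{eq:segment} holds for all $\kappa$-systems with coefficients $A_\kappa\ge0$ and $B_\kappa>0$. Set $x_h=0$, $z_h=1$, and
\[
w_\kappa=x_{\kappa-1}+(\kappa+q)z_{\kappa-1},\qquad
x_\kappa=x_{\kappa-1}+w_\kappa A_\kappa,\qquad
z_\kappa=z_{\kappa-1}-w_\kappa B_\kappa .
\]
\begin{enumerate}
\item[(i)] If mode $\nu$ meets all these bounds with equality, then $x_\kappa\alpha^\kappa_\nu+z_\kappa F^\kappa_\nu=F^h_\nu$ for $h\le\kappa\le k$.
\item[(ii)] If all $z_\kappa$ are nonnegative, then $z_h\ge\dots\ge z_k$, and every correct code satisfies
\begin{equation}
M\le\Big(x_k+\frac{z_kA_k}{B_k}\Big)\alpha+\frac{z_k}{B_k}\,\beta .
\label{eq:bound}
\end{equation}
For $\nu$ as in (i), equality holds at $(\alpha,\beta,M)=(\alpha^k_\nu,\beta^k_\nu,F^h_\nu)$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
For all real $a,b,F$, the definitions give
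\begin{equation}
x_\kappa a+z_\kappa F=x_{\kappa-1}(a-b)+z_{\kappa-1}\big(F-(\kappa+q)b\big)+w_\kappa(b+A_\kappa a-B_\kappa F).
\label{eq:identity}
\end{equation}
Claim (i) follows by induction from~\eqref{eq:identity} and~\eqref{eq:pascal}.

Suppose that all $z_\kappa\ge0$. By induction $x_\kappa\ge0$ and $w_\kappa\ge0$, so $z_\kappa$ is nonincreasing. For a $\kappa$-system, let $\Psi$ be the average of $H(W\mid U_E)$ over all sets $E$ of $\kappa-h$ devices. We show by induction on $\kappa$ that
\[
\Psi\le x_\kappa a+z_\kappa F .
\]
For $\kappa=h$, both sides equal $F$. For $\kappa>h$, choose one member of $E$ first and reveal its download. This shows that $\Psi$ is the expectation of the same quantity in the residual system. By the induction hypothesis and Lemma~\ref{lem:residual},
\[
\Psi\le x_{\kappa-1}(a-b)+z_{\kappa-1}\big(F-(\kappa+q)b\big).
\]
The last term of~\eqref{eq:identity} is nonnegative, which completes the induction.

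For a correct code,~\eqref{eq:secret} now gives $M\le x_ka+z_kF$. Using $F\le(b+A_ka)/B_k$, $a\le\alpha$ and $b\le\beta$ yields~\eqref{eq:bound}. The equality statement follows from (i).
\end{IEEEproof}

The sign condition in (ii) fails for large modes. The next lemma shows that it first fails at the minimum storage point.

\begin{lemma}
\label{lem:transfer}
Let $1\le m\le\mu^*$, and suppose that $\mathrm{S}(\kappa,\mu)$ holds for all $h<\kappa\le k$ and $0\le\mu\le m$. If $m=\mu^*$, then $\MR=\MR^*$. If $m<\mu^*$, the segments $P_\mu P_{\mu+1}$ with $1\le\mu\le m$ lie on the boundary of $\MR$.
\end{lemma}
\begin{IEEEproof}
For integer $\tau\in[0,m]$, let $(A_\kappa(\tau),B_\kappa(\tau))$ be the coefficients of $\mathrm{S}(\kappa,\tau)$. Interpolate linearly between integers. For every $\tau$, the resulting bounds hold for all $\kappa$-systems. Mode $\nu$ meets them with equality whenever $\nu-1\le\tau\le\nu$. Let $x_\kappa(\tau)$ and $z_\kappa(\tau)$ be given by Lemma~\ref{lem:group}, and put $\zeta(\tau)=\min_\kappa z_\kappa(\tau)$. This function is continuous.

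At $\tau=0$, equality for mode $0$ forces $A_\kappa=0$, so $x_\kappa=0$. Lemma~\ref{lem:group}(i) with $\nu=1$ gives $z_\kappa=F^h_1/F^\kappa_1$. Hence $\zeta(0)>0$.

Suppose that $\zeta$ vanishes at some $\tau\in(\nu-1,\nu]$, with $1\le\nu\le m$. Lemma~\ref{lem:group}(ii) applies there and shows that $z_k=0$. By (i), $x_k=s_\nu$. So every correct code satisfies
\begin{equation}
M\le s_\nu\alpha .
\label{eq:storage}
\end{equation}
Applying this to the code of mode $\nu+1$ in Lemma~\ref{lem:codes} gives $s_{\nu+1}\le s_\nu$. Therefore $\nu=m=\mu^*$.

It follows that $\zeta(\mu)>0$ for every integer $0\le\mu\le\min(m,\mu^*-1)$. For such $\mu$, the bound~\eqref{eq:bound} is valid and has a positive coefficient on $\beta$. For $\mu=0$, it says that $\beta/M$ is at least its value at $P_1$. For $\mu\ge1$, it says that $\MR$ lies on or above the line through $P_\mu$ and $P_{\mu+1}$. This settles the case $m<\mu^*$.

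Let $m=\mu^*$. At $\tau=\mu^*$, part (i) gives
\[
s_\nu=x_k+z_kF^k_\nu/\alpha^k_\nu\qquad\text{for }\nu\in\{\mu^*,\mu^*+1\}.
\]
The ratio $F^k_\nu/\alpha^k_\nu=k-\binom k{\nu+1}/\alpha^k_\nu$ is strictly increasing for $0\le\nu\le k$. Indeed, it equals $k$ only at $\nu=k$. For $\nu<k$ we have
\[
\frac{\alpha^k_\nu}{\binom k{\nu+1}}=\sum_{r\ge0}q^r\frac{\binom k{\nu-r}}{\binom k{\nu+1}},
\]
where every term is nondecreasing in $\nu$ by log-concavity of the binomial coefficients, and the term $r=0$ is strictly increasing. As $s_{\mu^*+1}\le s_{\mu^*}$, we get $z_k(\mu^*)\le0$. So $\zeta$ has a zero, and~\eqref{eq:storage} holds with $\nu=\mu^*$.

The first coordinates of $P_1,\dots,P_{\mu^*}$ are strictly decreasing. A point satisfying all the bounds obtained thus lies on or above one of the segments $P_\mu P_{\mu+1}$, or is at least $P_1$ in both coordinates. Hence $\MR\subseteq\MR^*$, and Lemma~\ref{lem:codes} gives equality.
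\end{IEEEproof}

It remains to prove segment bounds. For an ordering of the devices of a $\kappa$-system, write $W_{<j}=(W_1,\dots,W_{j-1})$. Let $u_j$ be the average of $H(U_j\mid W_{<j})$ over all orderings, and let $\Sigma=u_1+\dots+u_\kappa$.

\begin{lemma}
\label{lem:han}
We have $u_j\le(e-j+1)b$ and $F\le\Sigma\le F^\kappa_1b$. In particular, $\mathrm{S}(\kappa,0)$ holds.
\end{lemma}
\begin{IEEEproof}
Let $c_r$ be the average entropy of a message given $r-1$ other messages to the same device. Then $c_1\ge\dots\ge c_e$ and $\sum_rc_r=eb$. Since $W_{<j}$ determines $j-1$ of the messages to $j$,
\[
u_j\le c_j+\dots+c_e\le(e-j+1)b .
\]
Summing gives $\Sigma\le\big(\kappa e-\binom\kappa2\big)b=F^\kappa_1b$. Finally, $F=\sum_{j\le\kappa}H(W_j\mid W_{<j})\le\sum_{j\le\kappa}H(U_j\mid W_{<j})$ for every ordering. The bound $b\ge F/F^\kappa_1$ is an equality for modes $0$ and $1$.
\end{IEEEproof}

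The next lemma is Tian's bound~\cite{Tian} with the joint entropy $b$ in place of $\beta$. The proof is his argument by conditional copies, run on the sum that appears in Duursma's ordered repair bound~\cite{Shortened}.

\begin{lemma}
\label{lem:tian}
If $q=0$, then every $\kappa$-system satisfies, for $N=\kappa+1$ and all $r\ge1$,
\begin{equation}
\binom N2b+\binom r2Na\ge\binom{r+1}2F .
\label{eq:tian}
\end{equation}
Hence $\mathrm{S}(\kappa,\mu)$ holds for $0\le\mu<\kappa$.
\end{lemma}
\begin{IEEEproof}
Fix an ordering and let $\sigma=\sum_{j\le\kappa}H(U_j\mid W_{<j})$. We prove by induction on $r$, for all systems at once, that
\[
\sigma+\binom r2Na\ge\binom{r+1}2F .
\]
The case $r=1$ was shown in the proof of Lemma~\ref{lem:han}.

Given $W$, draw $Y_1,\dots,Y_N$ independently, with $Y_i$ following the conditional law of $W_{<i}$ given $W_i$. Then $(W_i,Y_i)$ is distributed as $(W_i,W_{<i})$. With $Y=(Y_1,\dots,Y_N)$,
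\begin{gather*}
\sum_iH(W_i\mid Y)\le\sum_iH(W_i\mid W_{<i})=F,\\
H(W\mid Y)\ge F-\sum_iI(W_i;Y_i)=2F-Na .
\end{gather*}
Moreover, for each $j$,
\begin{align*}
H(U_j\mid W_{<j},Y)&\le\sum_{i>j}H(S_{ij}\mid Y_i)=\sum_{i>j}H(S_{ij}\mid W_{<i})\\
&\le H(U_j\mid W_{<j},W_j)=H(U_j\mid W_{<j})-H(W_j\mid W_{<j}).
\end{align*}
The second inequality follows from the chain rule, since $W_{<i}$ determines $W_{<j}$, $W_j$ and the messages $S_{i'j}$ with $j<i'<i$. Thus conditioning on $Y$ lowers $\sigma$ by at least $F$. The induction hypothesis, conditioned on $Y$, gives
\[
\sigma-F+\binom r2F\ge\binom{r+1}2(2F-Na),
\]
which rearranges to the claim for $r+1$.

Averaging over orderings and using $\Sigma\le F^\kappa_1b=\binom N2b$ proves~\eqref{eq:tian}. For mode $\nu$, the two sides of~\eqref{eq:tian} differ by $\frac12(\nu-r)(\nu-r+1)\binom N{\nu+1}$. So $r=\mu+1$ gives $\mathrm{S}(\kappa,\mu)$.
\end{IEEEproof}

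\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
We have $\mu^*\le h<\kappa$ for every $\kappa$ used in Lemma~\ref{lem:transfer}. By Lemma~\ref{lem:tian}, that lemma applies with $m=\mu^*$, so $\MR=\MR^*$. For $q=0$,~\eqref{eq:cascade} gives $\alpha^k_\mu=\binom d\mu$, $\beta^k_\mu=\binom{d-1}{\mu-1}$ and $F^h_\mu=\mu\binom{d+1-\ell}{\mu+1}$. For $1\le\mu\le h$,
\[
\frac{s_{\mu+1}}{s_\mu}=\frac{(\mu+1)^2(d-\ell-\mu)}{\mu(\mu+2)(d-\mu)},
\]
which is at most $1$ exactly when $d-\mu\le\ell(\mu+1)^2$.
\end{IEEEproof}

For $(7,6,6,1)$, the theorem gives the corners $(2/5,1/15)$ and $(3/8,1/8)$, in agreement with~\cite{Shao}.

\section{Repairing from more than $k$ devices}
\label{sec:general}

Only Lemma~\ref{lem:tian} required $d=k$. We now apply Lemma~\ref{lem:transfer} to arbitrary $d\ge k$.

\subsection{Tradeoffs with a single corner}
\begin{theorem}
\label{thm:single}
We have $\MR=P_1+\mathbb{R}_{\ge0}^2$ if and only if
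\begin{equation}
2d\,(k-\ell-1)(3d-k-2\ell+2)\le3k\,(k-1)(2d-k-\ell+1).
\label{eq:single}
\end{equation}
Otherwise $P_2$ has a smaller storage cost than $P_1$, and the segment $P_1P_2$ lies on the boundary of $\MR$.
\end{theorem}

For example, with $k=32$ and $d=36$ there is a single corner exactly when $\ell\ge9$. We need the bound $\mathrm{S}(\kappa,1)$. Bounds on $\beta$ for this part of the curve without secrecy are known~\cite{Outer,Sasidharan}. We include a direct proof of the form used here.

\begin{lemma}
\label{lem:first}
$\mathrm{S}(\kappa,1)$ holds for all $\kappa\ge2$ and $q\ge0$.
\end{lemma}
\begin{IEEEproof}
By induction on $\kappa$, we find $A\ge0$ and $B\ge1$ such that
\begin{equation}
\Sigma+Aa\ge BF\ \text{ for all $\kappa$-systems},\qquad \lambda:=2-B+\frac A{e+1}\ge0,
\label{eq:first}
\end{equation}
and such that the first inequality is an equality for modes $\nu=1,2$ when $\Sigma$ is replaced by $F^\kappa_1\beta^\kappa_\nu$. The lemma then follows from $\Sigma\le F^\kappa_1b$.

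For $\kappa=2$, we have $F-a\le u_2\le(e-1)u_1/e$. So we may take $A=B=(2e-1)/(e-1)$, which gives $\lambda=(e-2)/(e^2-1)\ge0$. The triples of the two modes are $(e,1,2e-1)$ and $((e-1)^2,e-1,2(e-1)^2)$, and both give equality.

Let $\kappa\ge3$, and let $A,B,\lambda$ be the values for $\kappa-1$, so that $\lambda=2-B+A/e$. For every ordering,
\[
\sum_{j=2}^\kappa I(U_j;U_1\mid W_{<j})\ge\sum_{j=2}^\kappa I(W_j;U_1\mid W_{<j})=H(U_1\mid W_1)=H(U_1)-H(W_1).
\]
Hence $\Sigma\ge2eb-a+\Sigma'$, where $\Sigma'$ is the expected value of $\Sigma$ in the residual system. By the induction hypothesis and Lemma~\ref{lem:residual},
\[
\Sigma\ge2eb-a+B(F-eb)-A(a-b)=BF-(1+A)a+\lambda eb .
\]
Put $c=1-\lambda e/F^\kappa_1$. Since $b\ge\Sigma/F^\kappa_1$, we obtain
\begin{equation}
c\,\Sigma+(1+A)a\ge BF .
\label{eq:step}
\end{equation}

We check the signs. Equality for mode $1$ at level $\kappa-1$ reads $A(e-1)=(B-1)F^{\kappa-1}_1$. As $F^{\kappa-1}_1\le e(e-1)/2$, we get $A/e\le(B-1)/2$. With $B\ge1$ this gives $\lambda\le1$, and with $\lambda\ge0$ it gives $A\le e$. Also $F^\kappa_1\ge3e-3\ge2e$, so $1/2\le c\le1$. Dividing~\eqref{eq:step} by $c$ gives the new coefficients $(1+A)/c$ and $B/c$. The new value $\bar\lambda$ satisfies
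\[
c\bar\lambda=2c-B+\frac{1+A}{e+1}=\lambda\Big(1-\frac{2e}{F^\kappa_1}\Big)+\frac{e-A}{e(e+1)}\ge0 .
\]

By~\eqref{eq:pascal}, equality for modes $\nu=1,2$ carries over to~\eqref{eq:step} provided that
\[
F^\kappa_1\beta^\kappa_\nu=2e\beta^\kappa_\nu-\alpha^\kappa_\nu+F^{\kappa-1}_1\beta^{\kappa-1}_\nu .
\]
This follows by substituting $F^{\kappa-1}_1=F^\kappa_1-e$ and the values of $(\alpha^\kappa_\nu,\beta^\kappa_\nu,\beta^{\kappa-1}_\nu)$, which are $(e,1,1)$ for $\nu=1$ and $(e^2-F^\kappa_1,e-1,e-2)$ for $\nu=2$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:single}]
By Lemmas~\ref{lem:han} and~\ref{lem:first}, Lemma~\ref{lem:transfer} applies with $m=1$. It remains to show that~\eqref{eq:single} is equivalent to $\mu^*=1$, that is, to $s_2\le s_1$. From~\eqref{eq:cascade} we have $\alpha^k_1=d$, $\alpha^k_2=qd+\binom k2$, and
\[
F^h_1=\frac{h(2d-k-\ell+1)}2,\qquad
F^h_2=qF^h_1+\frac{h(h-1)(3d-k-2\ell+2)}6 .
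\]
So $s_2\le s_1$ means $d(F^h_2-qF^h_1)\le\binom k2F^h_1$, which is~\eqref{eq:single}.
\end{IEEEproof}

\subsection{Reduction to the problem without secrecy}
\begin{theorem}
\label{thm:reduction}
If the cascade conjecture holds for the parameters $(d+1-r,\,k-r,\,d-r)$ with $0\le r<\ell$, then $\MR=\MR^*$ for $(n,k,d,\ell)$ and every $n>d$.
\end{theorem}
\begin{IEEEproof}
For $h<\kappa\le k$ and $0\le\mu<\kappa$, the conjecture gives an inequality $\beta+A\alpha\ge BM$, with $A\ge0$ and $B>0$. It holds for all exact $(\kappa+q+1,\kappa,\kappa+q)$ codes of file size $M$, and is tight for modes $\mu$ and $\mu+1$. By Lemma~\ref{lem:transfer}, it suffices to deduce~\eqref{eq:segment} for every $\kappa$-system.

Run independent copies of the system side by side, one for each relabelling of the devices. This multiplies $(a,b,F)$ by $N!$, so we may assume that entropies are invariant under relabelling. Then $H(W_i)=a$. As in the proof of Lemma~\ref{lem:han}, any $p$ messages to a device have entropy at most $pb$ given the other messages to that device.

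Fix $\epsilon>0$ and take $L$ independent copies. By the Slepian--Wolf theorem, each helper can compress its $L$ messages to $L(b+\epsilon)$ bits so that all downloads are decoded with probability tending to $1$. Keep the outcomes for which all decoders succeed and for which the sequences $W^L$ and $W_i^L$ are all $\epsilon$-typical. For large $L$ this set has probability at least $1/2$, so it has at least $2^{L(F-\epsilon)-1}$ elements. On it, each device takes at most $2^{L(a+\epsilon)}$ values. Used as the set of files, it defines an exact regenerating code without errors. Apply the assumed inequality, divide by $L$, and let $L\to\infty$ and $\epsilon\to0$.
\end{IEEEproof}

\section{Lazy repairs in secure codes}
\label{sec:lazy}

Without secrecy, a code with single repairs can already store $k\alpha$ bits, so delaying repairs cannot save storage. With an eavesdropper it can. In a coordinated repair, the eavesdropper sees what its $\ell$ devices receive in both the collecting and the coordinating step, for every repair group and every helper set.

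\begin{theorem}
\label{thm:lazy}
Let $d=k$. Whatever its bandwidth, a correct code with single repairs satisfies
\begin{equation}
\frac M\alpha\le\frac{d+1-\ell}{\big(1+\sqrt{\ell/d}\,\big)^2}.
\label{eq:sqrt}
\end{equation}
If $\ell\le d-2$, $t\ge\ell+\sqrt{\ell d}$ and $n\ge d+t$, a secure exact code that repairs groups of $t$ devices from $d$ helpers exceeds this bound.
\end{theorem}
\begin{IEEEproof}
Let $\rho=\ell/d$. By Theorem~\ref{thm:main}, $M/\alpha\le s_{\mu^*}$. We have $\binom{d-\ell}\mu/\binom d\mu\le(1-\rho)^\mu\le1/(1+\mu\rho)$. Therefore
\[
s_\mu=(d+1-\ell)\,\frac\mu{\mu+1}\,\frac{\binom{d-\ell}\mu}{\binom d\mu}
\le\frac{d+1-\ell}{(1+1/\mu)(1+\mu\rho)}\le\frac{d+1-\ell}{(1+\sqrt\rho)^2}.
\]

For the second claim we use a coordinated code of the kind studied in~\cite{Huang}. Take distinct Vandermonde vectors $g_i\in\FF^d$ and $\eta_i\in\FF^t$ over a large field, and a uniform $d\times t$ matrix $Z$. Device $i$ stores the row $g_i^TZ$, so any $d$ devices determine $Z$. A member $j$ of a repair group collects $g_i^TZ\eta_j$ from $d$ helpers $i$ and obtains $Z\eta_j$. It then sends $g_{j'}^TZ\eta_j$ to each other member $j'$. Every member now knows the products of its row with $t$ independent vectors, and so recovers that row.

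Everything received by $j$ is a function of $Z\eta_j$ and $g_j^TZ$. The linear forms seen by $\ell$ devices thus lie in a subspace of codimension $(d-\ell)(t-\ell)$. Choosing the secret as in Lemma~\ref{lem:codes} gives
\[
\frac M\alpha=(d-\ell)\Big(1-\frac\ell t\Big)\ge\frac{d-\ell}{1+\sqrt\rho}.
\]
This exceeds the right side of~\eqref{eq:sqrt} when $(d-\ell)^2\ell>d$. That inequality holds since $(d-\ell)^2\ell\ge2(d-1)$ and $d\ge3$.
\end{IEEEproof}

In particular, with single repairs and $d=k$ large, one wiretapped device costs at least about $2\sqrt d$ devices' worth of storage. The cut-set bound charges only one.

\section{Related Work}
\label{sec:rel}

\subsection{Secure exact repair}
Tandon \emph{et al.}~\cite{Tandon} showed that secure exact repair does not always meet the cut-set bound of~\cite{Pawar}. Shao \emph{et al.}~\cite{Shao} gave a sufficient condition for a single corner, and used layered codes to obtain further corners for $n=d+1=k+1$. Ye \emph{et al.}~\cite{Ye} gave a threshold on $\ell$ that ensures a single corner, and proved it tight for $k=d=n-1$. That statement is the case $\mu^*=1$ of Theorem~\ref{thm:main}.

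Theorem~\ref{thm:single} gives the exact threshold for $d>k$ under our recovery property. If $k$ devices need only recover the secret, condition~\eqref{eq:single} remains necessary for a single corner, but we do not prove that it is sufficient.

For $d=k$, the points $P_\mu$ are those of the secure determinant codes of Elmahdy \emph{et al.}~\cite{Elmahdy}. The new part of Theorem~\ref{thm:main} is the converse, which proves these codes optimal.

\subsection{Secure minimum storage codes}
Goparaju \emph{et al.}~\cite{Goparaju} and Rawat~\cite{Rawat} determined how large a secret can be hidden in a linear MSR code. The bound of~\cite{Goparaju} also adds wiretapped devices one at a time, and is a precursor of Lemma~\ref{lem:residual}. Their operating point is mode $k$ of Lemma~\ref{lem:codes}. For $d>k$ it is not on the optimal tradeoff, since $F^h_k=q^\ell F^h_h$ while $\alpha^k_k>q^\ell\alpha^k_h$ and $\beta^k_k>q^\ell\beta^k_h$.

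Secure coordinated codes were studied in~\cite{Koyluoglu,Huang}. The new part of Theorem~\ref{thm:lazy} is the separation from all codes with single repairs.

\subsection{Exact repair without secrecy}
Outer bounds for general parameters appear in~\cite{Outer,Shortened,Sasidharan}, and the case $d=k$ was completed in~\cite{Tian}. These works bound the total size of the secret and the keys. Lemmas~\ref{lem:group} and~\ref{lem:transfer} use such bounds at $\ell$ different system sizes to bound from below the part that must be spent on keys.

\section{Conclusion}
By following a wiretapped repair group as it grows, we determined the optimal tradeoff of secure exact regenerating codes for $d=k$. For $d>k$, the same argument decides when there is a single corner, gives the first segment, and reduces the remaining segments to the cascade conjecture. We also showed that lazy repairs can save storage in a secure system.

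Two questions on secrecy remain. The first is whether, for $d>k$, a code can gain from keys that $k$ devices cannot recover. The second is the optimal secure tradeoff when $t>1$ devices are repaired together.

\end{document}
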